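\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathrm B}
\newcommand{\h}[1]{\otimes^{h}_{#1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\coker}{coker}

\newtheorem*{ThmA*}{Theorem~A}
\newtheorem*{ThmB*}{Theorem~B}
\newtheorem*{ThmC*}{Theorem~C}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[The homology of regular semigroups]{The homology of regular semigroups and the spaces they classify}
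\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Steinberg's description of the homology of completely simple semigroups to all regular semigroups and to all semigroups with a completely simple ideal. We also determine which spaces arise. The classifying spaces of finite bands are exactly the finite simply connected complexes. Those of finite monoids are exactly those of finite categories satisfying a necessary condition on the fundamental group. Those of completely simple semigroups are all connected complexes.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe the classifying space, and with it the homology, of an arbitrary regular semigroup, and then to find out which spaces are obtained. The model is Steinberg's theorem on completely simple semigroups~\cite{St}. Let $S=\mathcal M(G,A,B,C)$ be a Rees matrix semigroup over a group $G$, with product $(a,g,b)(a',g',b')=(a,gC_{ba'}g',b')$. Throughout, $C$ is normalized so that $C_{b_0a}=C_{ba_0}=1$. By~\cite[Theorem~3.1]{St}, the classifying space $\B S$ is obtained, up to homotopy, from $\B G$ by attaching a $2$-cell along $C_{ba}$ for each $a\neq a_0$ and $b\neq b_0$. Hence $H_1(S)=\coker\psi$, $H_2(S)=H_2(G)\oplus\ker\psi$ and $H_n(S)=H_n(G)$ for $n\geq3$, where $\psi$ sends the free generator $(a,b)$ to the class of $C_{ba}$ in $G_{\mathrm{ab}}$.

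Beyond this class, Nico~\cite{Nico} and Martinian and Steinberg~\cite{MS} bounded the homological dimension of finite regular monoids. The poset of principal right ideals was used to compute Ext groups in~\cite{MSS,St2}, and Sweeney~\cite{Swe} computed the homology of small semigroups by machine. As for realization, McDuff~\cite{McD} proved that every connected complex is the classifying space of a monoid. Fiedorowicz~\cite{Fie} conjectured that a finite monoid suffices for a finite simply connected complex. After progress in~\cite{Swe,MS}, this was proved by Ben-Bassat~\cite{BB}, using monoids with trivial subgroups.

Let us fix some terminology; see~\cite{CP} for Green's relations. A semigroup $S$ is \emph{regular} if $s\in sSs$ for all $s$, and is a \emph{band} if all its elements are idempotent. Put $\B S=\B S^1$, where $S^1$ is $S$ with an identity adjoined. This does not change the homotopy type if $S$ is already a monoid, so we work with monoids $M$. One has $H_n(M)=H_n(\B M)=\Tor_n^{\Z M}(\Z,\Z)$, and $\pi_1(\B M)$ is the group completion of $M$. Idempotents are ordered by $h\leq e$ if $he=eh=h$. A regular monoid is \emph{completely semisimple} if no two distinct $\mathscr D$-equivalent idempotents are comparable. Finite regular monoids and unions of groups have this property.

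Let $\sL$ and $\sR$ be the posets of principal left and principal right ideals of a regular monoid $M$. Then $M$ acts on the right of $\sL$ and on the left of $\sR$. Write $|\cdot|$ for the order complex and $C_\bullet$ for its normalized chain complex. In each $\mathscr D$-class $D$ choose an idempotent $e_D$, with maximal subgroup $G_D$. The \emph{link} of $D$ is the join
\[\Lk D=|\sL_{<Me_D}|*|\sR_{<e_DM}|,\]
on which $G_D$ acts by $g\cdot Ma=Mag\inv$ and $g\cdot aM=gaM$. Augmented chains are denoted by $\widetilde C$, so that $\widetilde C_{-1}=\Z$, and $Y_{hG}=EG\times_GY$.

\begin{ThmA*}
Let $M$ be a regular monoid.
\begin{enumerate}
\item There is a first quadrant spectral sequence
\[E^1_{n,k}=\bigoplus_D H_k\bigl(G_D;\widetilde C_{n-1}(\Lk D)\bigr)\Longrightarrow H_{n+k}(M)\]
whose bottom row is the chain complex $C_\bullet(\sL)\otimes_{\Z M}C_\bullet(\sR)$.
\item If the subgroups of $M$ are trivial, then this complex computes $H_*(M)$, and
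\[\B M\simeq\bigl(|\sL|\times|\sR|\bigr)/(vm,u)\sim(v,mu).\]
\item Suppose that $M$ is completely semisimple with finitely many $\mathscr D$-classes. List them as $D_1,\dots,D_r$ so that each $D_1\cup\dots\cup D_i$ is an ideal. Then $\B M\simeq X_r$, where $X_0=\emptyset$ and $X_i$ is a homotopy pushout
\[X_{i-1}\longleftarrow(\Lk D_i)_{hG_{D_i}}\longrightarrow\B G_{D_i}.\]
\end{enumerate}
\end{ThmA*}

If $S$ is completely simple, then $S^1$ has two $\mathscr D$-classes. The link of $S$ is empty and that of $\{1\}$ is the complete bipartite graph $B*A$. So (3) builds $\B S$ from $\B G$ by coning off this graph, which is Steinberg's complex. By (1), the bottom row also computes the rational homology of every finite regular monoid. We do not give the higher differentials in closed form, but the attaching maps in (3) are explicit.

Regularity can be dropped if $M$ has a completely simple ideal $K=\mathcal M(G,A,B,C)$, as every finite monoid does. Then $M$ acts on the sets $A$ and $B$ of minimal right and minimal left ideals. Let $I_A$ and $I_B$ be the kernels of the augmentations $\Z A\to\Z$ and $\Z B\to\Z$. They are modules over $R=\Z M/\Z K$.

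\begin{ThmB*}
In this situation there is a long exact sequence
\[\cdots\to H_n(G)\to H_n(M)\to\Tor^R_{n-2}(I_B,I_A)\to H_{n-1}(G)\to\cdots\]
in which $\psi\colon I_B\otimes_RI_A\to G_{\mathrm{ab}}$ sends $(b-b_0)\otimes(a-a_0)$ to the class of $C_{ba}$.
\end{ThmB*}

For $M=K^1$ one has $R=\Z$, and this gives Steinberg's formula. The last theorem says which spaces are being described.

\begin{ThmC*}
Let $X$ be a connected CW complex.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $X$ is homotopy equivalent to a finite simply connected complex;
\item $X\simeq\B M$ for a finite band $M$;
\item $X\simeq\B M$ for a finite regular monoid $M$ with trivial subgroups.
\end{enumerate}
\item $X\simeq\B M$ for a finite monoid $M$ if and only if $X\simeq\B\cC$ for a finite category $\cC$ having an object $c$ such that $\End(c)\to\pi_1(\B\cC,c)$ is onto.
\item $X\simeq\B S$ for a completely simple semigroup $S=\mathcal M(\Gamma,A,B,C)$ with $|A|=|B|=2$.
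\end{enumerate}
\end{ThmC*}

Parts (1) and (2) strengthen Fiedorowicz's conjecture in two directions. The monoids of~\cite{BB} are built from monoids of order-preserving maps and are not bands in general. Part (2) allows infinite-dimensional spaces and nontrivial fundamental groups, and the conjecture is the case where $\cC$ is a poset. Part (3) sharpens McDuff's theorem. It is optimal, since $\B S\simeq\B\Gamma$ if $|A|=1$ or $|B|=1$.

To prove Theorem~A, we replace the two points in the bar construction of $\B M$ by the contractible complexes $|\sL|$ and $|\sR|$. Each bidegree then collapses to a groupoid. For Theorem~C(1) and (2), a gluing lemma produces the desired space together with some unwanted $2$-spheres, and Theorem~B is used to remove them.

\section{Bar constructions and a gluing lemma}

A monoid is regarded as a category with one object, and simplicial sets are identified with their realizations. For a small category $\cE$, left and right $\cE$-sets are covariant and contravariant functors to sets, and $*$ is the one-point functor. For a right $\cE$-set $V$ and a left $\cE$-set $U$, the bar construction $V\h\cE U$ is the nerve of the following category. Its objects are the triples $(v,c,u)$ with $v\in V(c)$ and $u\in U(c)$. It has an arrow $(vm,c,u)\to(v,d,mu)$ for each $m\colon c\to d$, $v\in V(d)$ and $u\in U(c)$. Thus $\B\cE=*\h\cE*$, and $*\h\cE U$ is the nerve of the category of elements $\int U$. The set of components of $V\h\cE U$ is $V\otimes_\cE U$, and for a monoid its homology is $\Tor^{\Z\cE}_*(\Z V,\Z U)$.

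The construction extends degreewise to simplicial $\cE$-sets and is associative. A degreewise weak equivalence of multisimplicial sets is a weak equivalence~\cite[Chapter~IV]{GJ}. We use the following standard facts and their duals.
\begin{itemize}
\item[(B1)] In each variable, $\h\cE$ preserves colimits, injections and weak equivalences.
\item[(B2)] Call $U$ \emph{projective} if it is a disjoint union of sets $\cE e$ with $e$ idempotent. Then $V\h\cE U\to V\otimes_\cE U$ is a weak equivalence. Moreover $V\otimes_\cE\cE e=Ve$.
\item[(B3)] Consequently, if an $(N\times L)$-set $U$ is free over the monoid $N$, then $*\h{N\times L}U\to*\h L(N\backslash U)$ is a weak equivalence.
\end{itemize}
We also use Quillen's criterion: a functor is a homotopy equivalence if its comma categories on one side are all contractible~\cite[Theorem~A]{Qui}.

An \emph{ideal} of $\cE$ is a set $K$ of arrows closed under composition on both sides with arbitrary arrows. Suppose that $K$ is a disjoint union of sets $\cE e$, and also of sets $e\cE$, with $e$ idempotent. Put $A=K\otimes_\cE*$ and $B=*\otimes_\cE K$. For a subcategory $\cD$, let $Z(\cD)$ be the double mapping cylinder of
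\[*\h\cD A\longleftarrow B\h\cD A\longrightarrow B\h\cD*.\]
It has an evident projection to $\B\cD$.

\begin{Lemma}\label{l:glue}
Suppose in addition that the arrows outside $K$ form a subcategory $\cN$ containing all the objects. Then $\B\cE$ is the homotopy pushout of $\B\cN\leftarrow Z(\cN)\to Z(\cE)$. The inclusions of $*\h\cE A$ and $B\h\cE*$ into $Z(\cE)$ are homotopy equivalences.
\end{Lemma}

\begin{proof}
For $\cD=\cN$ or $\cE$, consider the simplicial $\cE$-bisets
\[W_\cD=\cE\h\cD\cE\ \supseteq\ W'_\cD=(\cE\h\cD K)\cup(K\h\cD\cE).\]
The two parts of $W'_\cD$ meet in $K\h\cD K$. By (B2), composition gives weak equivalences from $W_\cE$ to $\cE$, and from each of $\cE\h\cE K$, $K\h\cE\cE$ and $K\h\cE K$ to $K$. For the last of these, note that $Ke=\cE e$ when $e\in K$. Hence $W'_\cE\to K$ is a weak equivalence.

As an $\cN$-biset, $\cE=\cN\sqcup K$. So $W_\cN$ is the disjoint union of $W'_\cN$ and $\cN\h\cN\cN$, and the latter maps by a weak equivalence to $\cN=\cE\setminus K$. Therefore $W'_\cE\cup_{W'_\cN}W_\cN\to W_\cE$ is a weak equivalence.

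Now apply $*\h\cE(-)\h\cE*$. By (B2), the maps $\cE\h\cE*\to*$ and $K\h\cE*\to A$, and their duals, are weak equivalences. Thus $W_\cD$ becomes $\B\cD$ and $W'_\cD$ becomes $Z(\cD)$, naturally in $\cD$. This proves the first claim. The second holds because both inclusions of $K\h\cE K$ considered above are weak equivalences.
\end{proof}

\section{Homology of regular semigroups}

Let $M$ be regular. Let $V_p$ be the set of chains $v=(v_0\supseteq\dots\supseteq v_p)$ in $\sL$, and $U_q$ the set of chains $u=(u_0\supseteq\dots\supseteq u_q)$ in $\sR$. Repetitions are allowed. Let $V_p^D$ and $U_q^D$ be the subsets on which $v_0=Me_D$ and $u_0=e_DM$, respectively.

The Karoubi envelope $\cK$ of $M$ has the idempotents as objects and $fMe$ as the set of arrows $e\to f$. Two idempotents are isomorphic precisely when they are $\mathscr D$-equivalent. Extend $V_p$ and $U_q$ to $\cK$ by letting $V_p(e)$ and $U_q(e)$ consist of the chains inside $Me$ and $eM$. Put $X_{p,q}=V_p\h\cK U_q$. The category defining $X_{p,q}$ is the idempotent completion of the one defining $V_p\h MU_q$, so the two spaces are equivalent by Quillen's criterion. Since $\sL$ and $\sR$ have greatest elements, (B1) shows that the realization of $X_{\bullet,\bullet}$ is equivalent to $\B M$.

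\begin{Lemma}\label{l:groupoid}
The inclusion $\coprod_DV_p^D\h{G_D}U_q^D\to X_{p,q}$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
By regularity, each principal right ideal inside $eM$ is $h_0M$ for an idempotent $h_0$. It then equals $hM$ for the idempotent $h=h_0e\leq e$. The dual statement holds for left ideals.

Let $\mathcal X$ be the category of triples $(v,e,u)$ defining $X_{p,q}$, and let $\mathcal X'$ be the full subcategory on which $u_0=eM$. Given $(v,e,u)$, choose $h\leq e$ with $hM=u_0$. Then $h\colon(vh,h,u)\to(v,e,u)$ is an arrow with source in $\mathcal X'$. Let $m\colon(v',f,u')\to(v,e,u)$ be any arrow with source in $\mathcal X'$. Then $mM=mfM=u_0=hM$, so $m=hm$, and $m$ factors uniquely through $h$. Thus $\mathcal X'$ is coreflective in $\mathcal X$.

Let $\mathcal X''\subseteq\mathcal X'$ be the full subcategory on which also $v_0=Me$. Given $(v,e,u)$ in $\mathcal X'$, choose $h\leq e$ with $Mh=v_0$. The arrow $h\colon(v,e,u)\to(v,h,hu)$ has its target in $\mathcal X''$, because $hu_0=heM=hM$. It is universal by the dual argument. Thus $\mathcal X''$ is reflective in $\mathcal X'$, and $\mathcal X''\to\mathcal X$ is a homotopy equivalence.

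An arrow $m\in fMe$ of $\mathcal X''$ satisfies $mM=fM$ and $Mm=Me$, so it is invertible in $\cK$. Hence $\mathcal X''$ is a groupoid. It is equivalent to its full subcategory of objects lying over the $e_D$, and the nerve of this subcategory is the displayed coproduct.
\end{proof}

\begin{proof}[Proof of Theorem~A]
(1) The complexes $C_\bullet(\sL)$ and $C_\bullet(\sR)$ resolve the trivial modules. So there is a hyperhomology spectral sequence
\[E^1_{n,k}=\bigoplus_{p+q=n}\Tor_k^{\Z M}\bigl(C_p(\sL),C_q(\sR)\bigr)\Longrightarrow H_{n+k}(M)\]
with the stated bottom row. By Lemma~\ref{l:groupoid},
\[\Tor_k^{\Z M}(\Z V_p,\Z U_q)\cong\bigoplus_DH_k\bigl(G_D;\Z[V_p^D\times U_q^D]\bigr).\]
Degeneracies do not change $v_0$ or $u_0$, so they commute with this isomorphism. Normalized chains are natural direct summands, so we may pass to strict chains on both sides. After deleting $v_0$ and $u_0$, the pairs of strict chains in $V_p^D\times U_q^D$ with $p+q=n$ are exactly the $(n-1)$-simplices of $\Lk D$.

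(2) If every $G_D$ is trivial, then the spectral sequence is concentrated in its bottom row. Moreover $V_p\h MU_q\to V_p\otimes_MU_q$ is a weak equivalence for all $p,q$ by Lemma~\ref{l:groupoid}. Now realize.

(3) Define the \emph{type} of $(v,e,u)$ to be the $\mathscr D$-class of $ab$, where $v_0=Ma$ and $u_0=bM$. It does not depend on $a$ and $b$, because $\mathscr L$ is a right congruence and $\mathscr R$ is a left congruence. It is constant along arrows, and it equals $D$ on the summand of Lemma~\ref{l:groupoid} indexed by $D$. A face operator replaces $ab$ by an element of $MabM$. Hence the components with type among $D_1,\dots,D_i$ form a bisimplicial subspace $X_i$ of $X_{\bullet,\bullet}$.

Put $D=D_i$, $e=e_D$ and $G=G_D$. The space $Y=|\sL_{\leq Me}|\times|\sR_{\leq eM}|$ is a product of two cones. It is contractible, and the subcomplex $\partial Y$ on which at least one chain misses its apex is $\Lk D$. The inclusion $G\subseteq\End_\cK(e)$ gives a bisimplicial map $Y_{hG}\to X_i$. If $Ma\subsetneq Me$, then $Ma=Mh$ with $h<e$. So $a\notin D$ by complete semisimplicity, and $a\in D_1\cup\dots\cup D_{i-1}$. Together with the dual statement, this shows that $(\partial Y)_{hG}$ maps into $X_{i-1}$.

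In bidegree $(p,q)$, the space $Y_{hG}$ is the disjoint union of $(\partial Y)_{hG}$ and $V_p^D\h GU_q^D$. Likewise $X_i$ is the disjoint union of $X_{i-1}$ and the components of type $D$. By Lemma~\ref{l:groupoid}, the map $X_{i-1}\cup_{(\partial Y)_{hG}}Y_{hG}\to X_i$ is a weak equivalence in each bidegree. Since $Y_{hG}\simeq\B G$, this completes the proof.
\end{proof}

Part (3) follows the pattern of the cell decomposition of the hom functor of a Reedy category~\cite{RV}. For some bands it splits completely in homology.

\begin{Cor}
Let $M$ be a finite band monoid on which $\mathscr L$ and $\mathscr R$ are congruences. Then $H_n(M)\cong\bigoplus_D\widetilde H_{n-1}(\Lk D)$.
\end{Cor}

\begin{proof}
In any band $em\mathrel{\mathscr R}eme\mathrel{\mathscr L}me$. By hypothesis, therefore, $emeu=emu$ and $veme=vme$ for all chains $u$ and $v$. It follows that $\rho_e(v\otimes u)=ve\otimes eu$ is a well-defined endomorphism of $C_\bullet(\sL)\otimes_{\Z M}C_\bullet(\sR)$, and that $\rho_e\rho_f=\rho_{efe}$.

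Let $D$ be the class of $e$, and let $F_D$ be the subcomplex spanned by the elements of type $D'\leq D$. Each such $D'$ has a representative below $e$, so $\rho_e$ is a projection onto $F_D$. For $f\in D$ we get $\rho_e=\rho_f\rho_e=\rho_{fef}=\rho_f$. Thus $\rho_e$ depends only on $D$, and these projections commute. Consequently $\sum_{D'<D}F_{D'}$ is a direct summand of the complex $F_D$, with quotient $\widetilde C_{\bullet-1}(\Lk D)$. By induction the whole complex is the direct sum of these quotients.
\end{proof}

\subsection*{Semigroups with a completely simple ideal}
We prove Theorem~B with local coefficients, which are needed later. The argument extends the algebraic sketch in~\cite[Section~3]{St} and identifies the connecting map, a step omitted there.

Let $M$ have the ideal $K=\mathcal M(G,A,B,C)$. Put $e=(a_0,1,b_0)$ and $\hat b=(a_0,1,b)$, and identify $G$ with $eMe$. Then $G$ acts freely on $Me$ and on $eM$, with quotients $A$ and $B$. Let $\phi\colon M\to\pi$ be the group completion. It kills idempotents, and in particular it kills $C_{ba}=\hat b(a,1,b_0)$.

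For a right $\Z\pi$-module $\Lambda$, define $J$ by the exact sequence
\begin{equation}\label{eq:J}
0\to J\to\Lambda\otimes_{\Z G}\Z[eM]\to\Lambda\to0,\qquad\lambda\otimes q\mapsto\lambda\phi(q).
\end{equation}
The middle term is $\bigoplus_b\Lambda\otimes\hat b$. So $J$ is spanned by the elements $\lambda(b-b_0):=\lambda\otimes\hat b-\lambda\otimes e$, and $K$ annihilates $J$. If $\Lambda=\Z$, then $J=I_B$.

\begin{Thm}\label{t:les}
There is a long exact sequence
\[\cdots\to H_n(G;\Lambda)\to H_n(M;\Lambda)\xrightarrow{\kappa}\Tor^R_{n-2}(J,I_A)\xrightarrow{\psi}H_{n-1}(G;\Lambda)\to\cdots.\]
The map $\psi$ sends $\lambda(b-b_0)\otimes(a-a_0)$ to the class of the bar cycle $\lambda[C_{ba}]$.
\end{Thm}

\begin{proof}
The bimodule $\Z[Me]$ is projective over $\Z M$ and free over $\Z G$, and $\Z A=\Z[Me]\otimes_{\Z G}\Z$. Hence $\Tor_n^{\Z M}(\Lambda,\Z A)=H_n(G;\Lambda)$. Dually,
\[\Tor_*^{\Z M}(\Lambda\otimes_{\Z G}\Z[eM],I_A)=\Tor_*^{\Z G}(\Lambda,eI_A)=0.\]
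So \eqref{eq:J} gives $\Tor^{\Z M}_{n-1}(\Lambda,I_A)\cong\Tor^{\Z M}_{n-2}(J,I_A)$.

Next, $\Z K=\bigoplus_b\Z M\hat b$ is projective and $J\otimes_{\Z M}\Z K=0$. Thus $\Tor_n^{\Z M}(J,R)=0$ for $n>0$, and a free resolution of $I_A$ over $R$ computes $\Tor^{\Z M}_*(J,I_A)$. This change of rings is standard for idempotent ideals~\cite{APT}. The required sequence is now the Tor sequence of $0\to I_A\to\Z A\to\Z\to0$.

It remains to identify $\psi$. The bar chain $\lambda([\hat b]-[e])(a-a_0)$ is a $1$-cycle. Lifting $\lambda$ to $\lambda\otimes e$ in \eqref{eq:J} and taking the boundary gives $\lambda(b-b_0)\otimes(a-a_0)$, since $KI_A=0$. Define $g(m,a)\in G$ by $m(a,1,b_0)=(ma,g(m,a),b_0)$. This is a functor $\int A\to G$ compatible with $\phi$. It classifies the $G$-covering $*\h MMe\to*\h MA$, whose total space is contractible. So it induces the isomorphism $\Tor_1^{\Z M}(\Lambda,\Z A)\cong H_1(G;\Lambda)$. Since $g(\hat b,a)=C_{ba}$ and $C$ is normalized, our cycle goes to $\lambda[C_{ba}]$.
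\end{proof}

Theorem~B is the case $\Lambda=\Z$.

\section{Realizing spaces by semigroups}

\subsection*{Removing a sphere}
Let $T$ be a finite monoid. Keep the notation above for its minimal ideal, and take $\Lambda=\Z\pi$. Then $H_*(T;\Lambda)$ is the homology of the universal cover of $\B T$. It is classical that $\pi=G/G_1$, where $G_1$ is the normal closure of the entries of $C$; see~\cite[Section~2.1]{Swe}. By Shapiro's lemma $H_n(G;\Lambda)=H_n(G_1)$. For $h\in G$, the cycle $\phi(h)[C_{ba}]$ corresponds to the class of $hC_{ba}h\inv$.

A \emph{circuit} is a family of elements $x_i\in T$, $y_i\in Te$ and $q_i,q_i'\in eT$, indexed cyclically by $i=1,\dots,k$, such that $x_k=1$ and
\begin{gather*}
q_i'x_i=q_{i+1}x_{i+1},\qquad q_i'y_i=q_{i+1}y_{i+1},\\
\phi(x_i)=\phi(y_i)=\phi(q_i)\inv=\phi(q_i')\inv.
\end{gather*}
Its \emph{value} is $\sum_i(1\otimes q_i'-1\otimes q_i)\otimes(y_ia_0-x_ia_0)\in J\otimes_RI_A$.

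\begin{Lemma}\label{l:circuit}
Every nonzero $w\in J\otimes_RI_A$ with $\psi(w)=0$ is the value of a circuit. If $T$ is a band, one can take all $x_i=1$.
\end{Lemma}

\begin{proof}
Suppose that $T$ is a band, so that $G=1$. The group $I_B\otimes_\Z I_A$ is the first homology group of the complete bipartite graph $B*A$. So $w$ is represented by a closed walk $b_0,a_1,b_1,\dots,a_k,b_k=b_0$, that is, $w=\sum_i(b_i-b_{i-1})\otimes(a_i-a_0)$. Take $x_i=1$, $y_i=(a_i,1,b_0)$, $q_i=\hat b_{i-1}$ and $q_i'=\hat b_i$.

In general, write $w=\sum_{i=1}^{k-1}\pm\phi(h_i)(b_i-b_0)\otimes(a_i-a_0)$ with $h_i\in G$. Put $c_i=h_iC_{b_ia_i}^{\pm1}h_i\inv$, with the same signs. Since $\psi(w)=0$, the product $c_{k-1}\cdots c_1$ lies in $[G_1,G_1]$. The conjugates of the entries of $C$ generate $G_1$. So we can append terms spelling out commutators, which cancel in the sum, and arrange that $c_{k-1}\cdots c_1=e$.

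Put $u_i=c_{i-1}\cdots c_1$, so that $u_1=u_k=e$. For $i<k$ let $x_i=h_i\inv\in G$ and
\[(y_i,q_i,q_i')=\begin{cases}\bigl((a_i,h_i\inv u_i,b_0),\ h_i,\ h_i\hat b_i\bigr),&\text{if the sign is }+,\\ \bigl((a_i,h_i\inv u_{i+1},b_0),\ h_i\hat b_i,\ h_i\bigr),&\text{if the sign is }-.\end{cases}\]
Then $q_ix_i=q_i'x_i=e$, $q_iy_i=u_i$ and $q_i'y_i=u_{i+1}$. Setting $x_k=1$ and $y_k=q_k=q_k'=e$ gives a circuit of value $w$.
\end{proof}

\begin{Lemma}\label{l:cell}
Given a circuit of value $w\neq0$, there are a finite monoid $T'$ and a semigroup embedding $T\to T'$ with the following properties. It induces isomorphisms on $\pi_1$ and on $H_n(-;\Lambda)$ for $n\neq2,3$. There is an exact sequence of $\Z\pi$-modules
\[0\to H_3(T;\Lambda)\to H_3(T';\Lambda)\to\Lambda\xrightarrow{\partial}H_2(T;\Lambda)\to H_2(T';\Lambda)\to0\]
with $\kappa\partial(1)=\pm w$. If $T$ is a band and all $x_i=1$, then $T'$ is a band.
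\end{Lemma}

\begin{proof}
Let $Q$ be the left $T$-set with generators $\xi_1,\dots,\xi_k$ and relations $q_i'\xi_i=q_{i+1}\xi_{i+1}$. There is an exact sequence
\begin{equation}\label{eq:Q}
0\to\bigoplus_i\Z[Te]\xrightarrow{d}\bigoplus_i\Z T\xi_i\to\Z Q\to0,\qquad d(s)=\sum_i(s_iq_i'-s_{i-1}q_i)\xi_i.
\end{equation}
Only the injectivity of $d$ needs proof. If $Tq_i=Tq_i'$, then $q_i'=gq_i$ for some $g\in G_1$, so the $i$th term of $w$ vanishes. Hence the minimal left ideals $Tq_i$ and $Tq_i'$ are disjoint for some $i$. Right multiplication by an element of $eT$ is injective on $Te$. So $d(s)=0$ forces $s_i=0$, and then all the $s_j$ vanish in turn.

After tensoring with $\Lambda$, the map $d$ becomes $(\lambda_i)\mapsto((\lambda_i-\lambda_{i-1})\phi(q_i))$. Thus $\Tor_1^{\Z T}(\Lambda,\Z Q)$ is free of rank one on the constant tuple $\zeta=(1)$, and the higher Tor groups vanish. Also $\lambda\otimes\xi_i\mapsto\lambda\phi(x_i)$ is an isomorphism $\Lambda\otimes_{\Z T}\Z Q\to\Lambda$.

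Define $T$-maps $\mu_0\colon Q\to T$ and $\mu_1\colon Q\to Te$ by $\mu_0(\xi_i)=x_i$ and $\mu_1(\xi_i)=y_i$. Let $T'=S^1$, where
\[S=(Q\times\{0\})\sqcup(eQ\times\{1\}),\qquad(x,i)(y,j)=(\mu_j(x)y,i).\]
This product is associative because the $\mu_j$ are equivariant. Suppose that $T$ is a band and all $x_i=1$. Then $(t\xi_i,0)$ is idempotent because $t$ is, and $(x,1)$ is idempotent because $\mu_1(x)\in eTe=\{e\}$. So $T'$ is a band in this case.

The element $\epsilon=(\xi_k,0)$ is idempotent, and $t\mapsto(t\xi_k,0)$ identifies $T$ with $\epsilon T'\epsilon$. Since $\phi\mu_0=\phi\mu_1$, the formula $(x,i)\mapsto\phi\mu_0(x)$ extends $\phi$ to $T'$. As $s$ and $\epsilon s\epsilon$ have the same image in any group, the group completion of $T'$ is $\pi$.

We have $\epsilon T'\cong Q$, and $P=T'\epsilon$ is isomorphic to $T\sqcup eT$ as a right $T$-set. Multiplication identifies $P\otimes_TQ$ with $S$. Since $\Z P$ is projective on both sides,
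\begin{equation}\label{eq:shapiro}
\Tor_*^{\Z T'}(\Lambda,\Z P\otimes_{\Z T}U)=\Tor_*^{\Z T}(\Lambda,U)
\end{equation}
for every $\Z T$-module $U$. Put $\Z_0=\Z T'/\Z S$. Applying \eqref{eq:shapiro} with $U=\Z Q$ shows that $\Tor_n^{\Z T'}(\Lambda,\Z_0)$ is $\Lambda\zeta$ for $n=2$ and is zero otherwise.

Let $I_T$ be the augmentation ideal of $\Z T$. Right multiplication by $(e\xi_k,1)-\epsilon$ gives a map of short exact sequences
\[\begin{array}{ccccc}
\Z P\otimes_{\Z T}\Z Q&\longrightarrow&\Z T'&\longrightarrow&\Z_0\\
\downarrow&&\downarrow&&\downarrow\\
\Z P\otimes_{\Z T}I_T&\longrightarrow&\Z P&\longrightarrow&\Z P\otimes_{\Z T}\Z.
\end{array}\]
The left vertical map is $1\otimes(\mu_1-\mu_0)$. The module $\Z P\otimes_{\Z T}\Z$ has basis $\{0,1\}$, and the right vertical map is injective with cokernel the trivial module $\Z$. The Tor sequence of this injection, together with \eqref{eq:shapiro}, gives the asserted isomorphisms and exact sequence.

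By the diagram, $\partial(1)$ corresponds to $(\mu_1-\mu_0)_*\zeta$ under the isomorphism $H_2(T;\Lambda)\cong\Tor_1^{\Z T}(\Lambda,I_T)$. Computed from \eqref{eq:Q}, the connecting map of \eqref{eq:J} sends $\zeta$ to $\sum_i(1\otimes q_i'-1\otimes q_i)\otimes\xi_i$. The composite of $\mu_1-\mu_0$ with the map $I_T\to I_A$ induced by $t\mapsto ta_0$ sends $\xi_i$ to $y_ia_0-x_ia_0$. By naturality of the connecting maps, $\kappa\partial(1)=\pm w$.
\end{proof}

\begin{Prop}\label{p:sphere}
If $T$ is a finite monoid and $\B T\simeq X\vee S^2$, then $X\simeq\B T'$ for a finite monoid $T'$. If $T$ is a band, then $T'$ can be chosen to be a band.
\end{Prop}

\begin{proof}
We have $H_2(T;\Lambda)=H_2(X;\Lambda)\oplus\Lambda z$, where $z$ is the class of the sphere. By Theorem~\ref{t:les}, the kernel of $\kappa$ in degree $2$ is a quotient of $H_2(G_1)$, and so is finite. Hence $w=\kappa(z)$ is nonzero, and $\psi(w)=0$. Apply Lemmas~\ref{l:circuit} and~\ref{l:cell} to $w$. Then $\partial(1)$ differs from $\pm z$ by a torsion element, which must lie in $H_2(X;\Lambda)$. So $\partial$ is injective and its image is a complement to $H_2(X;\Lambda)$. Therefore $X\to\B T\to\B T'$ is an isomorphism on $\pi_1$ and on the homology of universal covers. By Whitehead's theorem it is a homotopy equivalence.
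\end{proof}

\subsection*{Finite bands}
As in~\cite{BB}, we attach one cell at a time and encode the attaching map in a twisted free action. Here the simplex category is replaced by the band of faces of a cube. Adjoining a rectangular band as an ideal is also the device behind Sweeney's suspension construction~\cite{Swe}.

\begin{Lemma}\label{l:cone}
Let $N_0$ be a finite band monoid, $Y$ a finite connected simplicial complex, and $f\colon Y\to\B N_0$ a map with mapping cone $C_f$. Then there is a finite band monoid $M$ such that $\B M$ is equivalent to the wedge of $C_f$ and finitely many $2$-spheres.
\end{Lemma}

\begin{proof}
By simplicial approximation~\cite{Kan}, after subdividing $Y$ we may assume that $f$ is induced by a functor $F\colon\mathcal P\to N_0$. Here $\mathcal P$ is the poset of nonempty faces of $Y$.

Let $V$ be the vertex set of $Y$, and let $L=\{1,+,-\}^V$, where $\{+,-\}$ is a right zero semigroup. The band $L$ has a right zero, so $\B L$ is contractible by (B2). For $x\in L$ put $\tau(x)=\{v\mid x_v\neq-\}$. Let $X$ be the set of those $x$ having some coordinate $+$ and satisfying $\tau(x)\in\mathcal P$. Then $X$ is a left ideal and $\tau(\ell x)\subseteq\tau(x)$. So $\tau$ is a functor $\int X\to\mathcal P^\op$.

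This functor is a homotopy equivalence. Indeed, its comma category under $\sigma$ is $\int X_\sigma$, where $X_\sigma=\{x\in X\mid\tau(x)\subseteq\sigma\}$. For $\emptyset\neq\rho\subseteq\sigma$, let $x^\rho$ equal $+$ on $\rho$, $1$ on $\sigma\setminus\rho$ and $-$ elsewhere. Then $X_\sigma=\bigcup_{v\in\sigma}Lx^{\{v\}}$ and $\bigcap_{v\in\rho}Lx^{\{v\}}=Lx^\rho$. Each $*\h LLx^\rho$ is contractible by (B2). Hence $*\h LX_\sigma$ is contractible by the nerve lemma.

Put $F(x,\ell)=F(\tau(\ell x)\subseteq\tau(x))$, so that $F(x,\ell'\ell)=F(x,\ell)F(\ell x,\ell')$. The band $N=N_0\times L$ then acts on $A=N_0\times X$ by
\[(m,\ell)(n,x)=(mnF(x,\ell),\ell x).\]
Let $\mathcal T$ be the category of elements of the $(N_0\times N_0^\op)$-set $N_0$. By (B3), the projections of $\mathcal T$ to $N_0$ and to $N_0^\op$ are homotopy equivalences, and so is $\int A\to\int X$. Define a functor $\int A\to\mathcal T$ by sending $(n,x)$ to $n$, and the arrow $(m,\ell)$ out of $(n,x)$ to $(m,F(x,\ell))$. Its composites with the two projections are
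\[\textstyle\int A\to N\to N_0\qquad\text{and}\qquad\int A\to\int X\to\mathcal P^\op\to N_0^\op.\]
It follows that $*\h NA$ is connected and that the mapping cone of $*\h NA\to\B N$ is equivalent to $C_f$.

Let $B=N$, as a right $N$-set. Let $M=N\sqcup(A\times B)$, with products $n(a,b)=(na,b)$, $(a,b)n=(a,bn)$ and $(a,b)(a',b')=(a,b')$. This is a finite band monoid. Apply Lemma~\ref{l:glue} to its ideal $A\times B$. Since $A\cong Me$ for $e\in A\times B$, the space $Z(M)$ is contractible. So $\B M$ is the mapping cone of $Z(N)\to\B N$.

By (B2), $B\h N*$ is contractible and $B\h NA$ is equivalent to the finite set $A$. Hence $Z(N)$ is the wedge of $*\h NA$ and finitely many circles. The space $\B N$ is simply connected because $N$ is a band. So the cones on these circles contribute $2$-spheres.
\end{proof}

\begin{proof}[Proof of Theorem~C(1)]
Clearly (b) implies (c). Assume (c). Then $\B M$ is equivalent to a finite complex by Theorem~A(2), and its fundamental group $G/G_1$ is trivial. This gives (a).

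Assume (a). Up to homotopy, $X$ is built from a point by attaching finitely many cells of dimension at least $2$~\cite[Proposition~4C.1]{Hat}. The trivial band realizes the point. Each cell can be attached by applying Lemma~\ref{l:cone} once and then Proposition~\ref{p:sphere} finitely many times. This gives (b).
\end{proof}

\subsection*{Finite monoids}
The proof of part (2) first makes the category strongly connected and then merges its objects. Each step costs only $2$-cells.

\begin{proof}[Proof of Theorem~C(2)]
A finite monoid maps onto its group completion, which gives necessity.

Conversely, let $\cC$ and $c$ be as in the statement, and put $\pi=\pi_1(\B\cC,c)$. This is a finite group. Choose an idempotent $e$ in the minimal ideal of $\End(c)$. The group $G=e\End(c)e$ maps onto $\pi$. Adjoin to $\cC$ an object $y$ with $\End(y)=G$, with $\cC(c,d)e$ as the set of arrows $y\to d$, and with no arrows to $y$ from other objects. By (B2) and Quillen's criterion this does not change the homotopy type, so we rename the result $\cC$. A choice of paths from $y$ gives a functor $\phi\colon\cC\to\pi$ with $\phi(G)=\pi$. Choose a function $\theta$ from the arrows of $\cC$ to $G$ such that $\phi\theta=\phi$.

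\emph{Step 1.} Consider the left and right $\cC$-sets
\[P=\coprod_d\cC(d,-)\times G,\qquad Q=\cC(-,y)\sqcup\coprod_{d\neq y}G\times\cC(-,d).\]
All their values are nonempty, and $G$ acts freely on the right of $P$ and on the left of $Q$. Define pairings $Q(d)\times P(d)\to G$ by
\[\langle f,(f',g')\rangle=ff'g',\qquad\langle(g,f),(f',g')\rangle=g\,\theta(ff')\,g'.\]
They are $G$-equivariant on both sides and satisfy $\langle qf,p\rangle=\langle q,fp\rangle$. So we obtain a finite category $\cE$ with the same objects as $\cC$ by setting
\begin{gather*}
\cE(d,d')=\cC(d,d')\sqcup\bigl(P(d')\otimes_GQ(d)\bigr),\\
f(p\otimes q)f'=fp\otimes qf',\qquad(p\otimes q)(p'\otimes q')=p\langle q,p'\rangle\otimes q'.
\end{gather*}
Extend $\phi$ to $P$, $Q$ and $\cE$ by multiplying the images of the components. The result is a functor on $\cE$ because $\phi\theta=\phi$. It maps every hom-set of $\cE$ onto $\pi$.

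The ideal $K=P\otimes_GQ$ is a disjoint union of sets $p\otimes Q$. Each of these equals $(p\otimes q)\cE$, where $q$ is chosen with $\langle q,p\rangle=1$, and $p\otimes q$ is then idempotent. The dual statement also holds. So Lemma~\ref{l:glue} applies, with $\cN=\cC$, $A=P/G$ and $B=G\backslash Q$.

By (B2), $*\h\cC A$ and $B\h\cC A$ are equivalent to finite sets. The components of $B\h\cC*$ are contractible, apart from the copy of $\B G$ coming from $\cC(-,y)$. Thus $Z(\cC)$ is a finite graph with $\B G$ attached at a vertex. The graph has two vertices $d^-$ and $d^+$ for each object $d$, and $d^-$ is joined to $d'^+$ whenever there is an arrow $d\to d'$. It is therefore connected, and $Z(\cC)\simeq\B G\vee\bigvee S^1$.

On the other hand, $Z(\cE)\simeq B\h\cE*$ is the quotient of the contractible complex $Q\h\cE*$ by a free action of $G$. The copy of $\B G$ above is the quotient of the contractible subcomplex $\cC(-,y)\h\cC*$. So this copy maps to $Z(\cE)$ by a homotopy equivalence. It follows that $Z(\cE)$ is obtained from $Z(\cC)$, up to homotopy, by attaching one $2$-cell for each circle. By Lemma~\ref{l:glue}, $\B\cE$ is obtained from $\B\cC$ by attaching finitely many $2$-cells.

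\emph{Step 2.} Choose arrows $t_{d,d'}\in\cE(d',d)$ with $\phi(t_{d,d'})=1$ and $t_{d,d}=1_d$. Let $S$ be the set of arrows of $\cE$ with the product $f\cdot f'=f\,t_{d,d'}\,f'$, where $d$ is the source of $f$ and $d'$ is the target of $f'$. This semigroup is a consolidation of $\cE$ in the sense of~\cite{Law}. Put $M=S^1$. Then $\phi$ is a homomorphism of $M$ onto $\pi$.

We have $S=\coprod_dM1_d=\coprod_d1_dM$. So Lemma~\ref{l:glue} applies to the ideal $S$, with $\cN$ trivial and with $A$ and $B$ both equal to the set of objects. Here $Z(\cN)$ is a finite complete bipartite graph. Let $W(d)=M1_d$. Each $W(d)$ is a projective left $M$-set, and $W=\coprod_{d'}\cE(-,d')$ is a projective right $\cE$-set with $W\otimes_\cE*=A$. Hence
\[Z(M)\simeq*\h MA\simeq*\h MW\h\cE*\simeq\B\cE.\]
So $\B M$ is obtained from $\B\cE$, and therefore from $\B\cC$, by attaching finitely many $2$-cells.

We now have surjections $\pi\to\pi_1(\B M)\to\pi$. Since $\pi$ is finite, they are isomorphisms. So all the attaching maps are null-homotopic in $\B\cC$, and $\B M$ is the wedge of $\B\cC$ and finitely many $2$-spheres. Proposition~\ref{p:sphere} removes the spheres.
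\end{proof}

\subsection*{Completely simple semigroups}
We use the theorem of Kan and Thurston~\cite{KT}. It provides, for each connected complex $X$, a group $H$ and a map $\B H\to X$ that is onto on $\pi_1$, with perfect kernel, and is an isomorphism on homology for all local coefficient systems on $X$. We also use that every group embeds in an acyclic group~\cite{KT,BDH}, and that every group embeds in a simple group. Alternating such embeddings and taking the union, we see that every group embeds in a nontrivial simple acyclic group.

\begin{proof}[Proof of Theorem~C(3)]
Let $H$ be as above and let $P=\ker(H\to\pi_1X)$. We first recall why $P$ is a quotient of an acyclic group, cf.~\cite{Hel}. Map a free group $F$ onto $P$. Since $P$ is perfect, there is a homomorphism $F\to[F,F]\leq F$ over $P$. The direct limit $E$ of its iterates is acyclic and maps onto $P$.

Embed $E$ in $H\times E$ as the graph of $E\to P\leq H$. Since $E$ is perfect, the normal closure of this graph is $P\times E$. Embed $E$ also in a nontrivial simple acyclic group $E'$. Choose $1\neq s\in E'$, and put
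\[\Gamma=(H\times E)*_E(E'\times\Z),\qquad c=(s,1)\in E'\times\Z.\]
The normal closure of $c$ in $E'\times\Z$ contains $[s,E']\neq1$. It therefore contains $E'$, and so is the whole group. Thus $\B(E'\times\Z)\cup_ce^2$ is simply connected and acyclic, hence contractible. Since $\B\Gamma$ is the homotopy pushout of the classifying spaces of the two factors along $\B E$, the space $\B\Gamma\cup_ce^2$ is equivalent to the mapping cone $X'$ of $\B E\to\B(H\times E)$.

The composite $\B(H\times E)\to\B H\to X$ is an isomorphism on homology for all local systems on $X$. Its restriction to the acyclic space $\B E$ is trivial on $\pi_1$, and so is null-homotopic by obstruction theory. The resulting extension $X'\to X$ is an isomorphism on $\pi_1$ and on homology with local coefficients. It is therefore a homotopy equivalence.

Finally, by~\cite[Theorem~3.1]{St}, $\B\Gamma\cup_ce^2$ is equivalent to the classifying space of the Rees matrix semigroup over $\Gamma$ with sandwich matrix $\left(\begin{smallmatrix}1&1\\1&c\end{smallmatrix}\right)$.
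\end{proof}

\end{document}
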